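\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Hybrid Quantum Q-Learning with Optimal Regret on Maze Problems and Episodic Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum computing may shorten the training of reinforcement learning agents. A recent hybrid deep-Q network for mazes, however, was assessed only in small experiments and won less often than its classical counterpart. This study gives a hybrid Q-learning agent whose advantage is proved. The agent runs whole episodes of a simulator coherently and uses a quantum circuit to estimate the sampling error of its replay buffers. On every slippery $n\times n$ maze, its regret over $K$ episodes is $\Ot(n^2)$, with only polylogarithmic dependence on $K$ and on the horizon. Every agent trained on measured episodes has worst-case regret $\Omega(n\sqrt K)$, whatever network it contains. On tabular problems with $S$ states, $A$ actions and horizon $H$, the regret is $\Ot(SAH^2)$, which improves the best earlier quantum bound $\Ot(S^2AH^3)$. Matching lower bounds show that both results are optimal up to logarithmic factors.
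\end{abstract}

\begin{IEEEkeywords}
Quantum Reinforcement Learning, Q-Learning, Experience Replay, Maze Problems, Regret Bounds
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{Q}{uantum} reinforcement learning asks whether a quantum processor can help an agent learn by trial and error. Mazes are a common test. Chen, Chang, Liao and Chang \cite{source} placed a variational circuit inside a deep-Q network and trained it on $4\times4$ and $5\times5$ mazes. Their model had fewer parameters than a classical network, but its win rates were lower: 85.19\% against 89.94\%, and 93.13\% against 94.87\%. This leaves open whether a hybrid agent can do better during training, by how much, and on mazes of what size.

This research answers these questions for agents with coherent access to a simulator of the maze. Performance is measured by regret, the total shortfall in win probability during training. The results are theorems, and no experiments are reported.

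\subsection{Quantum Reinforcement Learning}
Three lines of earlier work are relevant.

\subsubsection{Quantum Walks and Variational Models}
The maze can be encoded as a quantum walk \cite{dalla}, or the Q-function can be represented by a trainable circuit \cite{chen2020,source}. These studies are numerical and give no regret guarantee.

\subsubsection{Generative Models}
If the agent can query any state and action in superposition, quantum mean estimation speeds up the computation of a good policy \cite{wang,doriguello}. Ambainis, Doriguello and Lim \cite{adl} obtain polylogarithmic regret when such queries are available in separate phases that incur no regret. In these settings the agent can query a state without first finding its way there.

\subsubsection{Online Exploration}
Wan et al.\ \cite{wan} obtained logarithmic regret for quantum bandits. The closest earlier result is due to Zhong et al.\ \cite{zhong}, whose Quantum UCRL algorithm has regret $\Ot(S^2AH^3)$ on finite-horizon tabular problems. To our knowledge this is the best earlier bound when every interaction is charged. They conjectured that the dependence on $S$ and $H$ could be improved.

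The present study confirms that conjecture and determines the optimal rate. The main idea is to estimate, for all state-action pairs at once, the expected temporal-difference error accumulated by a whole sequence of policies. The estimate has logarithmic additive error, however long the sequence is. Comparing it with the errors actually observed reveals the noise in the replay data, which can then be subtracted.

\section{Reinforcement Learning}
Consider a finite Markov decision process (MDP) with a start state $s_1$ and two terminal states, \emph{win} and \emph{lose}. There are $N$ nonterminal state-action pairs. A pair $x=(s,a)$ leads to a successor drawn from an unknown distribution $P_x$, whose support has size $b_x$. Write $P_xV$ and $\Var_x(V)$ for the mean and variance of a function $V$ under $P_x$. The \emph{size} of the MDP is
\begin{equation}
D=\begin{cases}N&\text{if the transition graph is acyclic,}\\ \sum_x b_x&\text{otherwise.}\end{cases}
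\end{equation}

\subsection{Q-Learning}
A policy $\pi$ assigns an action to each state. Let $V^\pi(s)$ be its probability of winning from $s$, and let $V^*=\max_\pi V^\pi$. Every value function equals $1$ at \emph{win} and $0$ at \emph{lose}. The Bellman equations are
\begin{equation}
Q^*(x)=P_xV^*,\qquad V^*(s)=\max_aQ^*(s,a).
\end{equation}
The gap of a policy is $\Delta(\pi)=V^*(s_1)-V^\pi(s_1)$. Any table $Q$ defines a value function $V(s)=\max_aQ(s,a)$ and a greedy policy. The temporal-difference (TD) error of a greedy step from $s$ to $s'$ is $V(s')-V(s)$.

\subsection{Environment}
The agent knows the states, the actions, and integers $K\ge2$ and $H$ with the following property: under every policy, the probability of not terminating within $H$ steps is at most $1/K$. Trajectories are cut off after $H$ steps. For each policy, the environment supplies a unitary $U_\pi$ with
\begin{equation}
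U_\pi|0\rangle=\sum_\omega\sqrt{\Pr\nolimits_\pi(\omega)}\,|\omega\rangle|g_{\pi,\omega}\rangle .
\end{equation}
Here $\omega$ ranges over trajectories from $s_1$, and the $|g_{\pi,\omega}\rangle$ are arbitrary unit vectors. Nothing is assumed about the action of $U_\pi$ on other inputs. A reversible implementation of a simulator provides such a unitary.

\subsection{Agent}
In each episode the agent chooses a deterministic policy $\pi$ classically and applies $U_\pi$ or $U_\pi^{-1}$, possibly controlled by a qubit. It may keep and process quantum memory between episodes. Every episode, forward or inverse, is charged $\Delta(\pi)$. The \emph{regret} is the expected sum of these charges.

An episode is \emph{measured} if the agent simply receives a sample of $\omega$. When all $K$ episodes are measured, the expected win rate is $V^*(s_1)-\mathrm{regret}/K$, up to the cutoff probability $1/K$.

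\section{Maze Environment}
A \emph{slippery maze} is an $n\times n$ grid of free cells, walls, exits and traps, with a start distribution. Each of four actions leaves the agent in place or moves it to an adjacent cell, with unknown probabilities that may depend on the cell. Exits win and traps lose. Discounting is modeled by losing the episode with probability $1-\gamma$ before each move. The win probability is then the usual discounted return for reaching an exit.

An extra initial state draws the starting cell. Every other pair has at most six successors, so
\begin{equation}\label{eq:maze}
D\le25n^2,\qquad\text{and one may take } H=1+\lceil(\ln K)/(1-\gamma)\rceil .
\end{equation}

The model also covers the standard finite-horizon problem, with $S$ states, $A$ actions, $H$ steps, step-dependent transitions and known rewards in $[0,1]$. Treat the step number as part of the state. At step $h$, a private coin ends the episode with probability $1/(H-h+1)$. If it does, the episode is won with probability equal to the current reward. The ending step is uniform, so the win probability is the expected return divided by $H$. The agent can toss these coins coherently after one call to the original simulator. The resulting MDP is acyclic, with $D=SAH$.

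\section{Methods}
The agent combines a classical Q-table, computed from replay buffers, with a quantum circuit that corrects the buffers. Throughout, let
\begin{equation}
\ell=\lceil C\ln(NKH)\rceil,\qquad B=6\ell,\qquad G=4\ell,
\end{equation}
where $C$ is a sufficiently large absolute constant. The notation $\Ot$ hides powers of $\ell$.

\subsection{Hybrid Q-Function}
Each pair $x$ has a \emph{level} $m(x)$, initially $1$, and may hold a \emph{record}. A record consists of $G$ buffers. Buffer $j$ contains successors $s'_{j,1},\dots,s'_{j,n_j}$ of $x$ and an integer offset $\theta_j$. For a table $Q$ with value function $V$, define
\begin{equation}\label{eq:T}
(\T Q)(x)=\clip_{[0,1]}\ \max_{j\le G}\frac1{n_j}\Big(\theta_j+\sum_{r=1}^{n_j}V(s'_{j,r})\Big),
\end{equation}
with $(\T Q)(x)=1$ if $x$ has no record. Obtaining optimism from an extreme of several batch means follows \cite{batch}; see also \cite{qom}.

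Training proceeds in rounds. In round $k$ the agent iterates $\T$ from $Q\equiv1$ until $\|Q-\T Q\|_\infty\le1/(KH)$. Since $\T$ is monotone, the iterates decrease, and at most $NKH$ iterations are needed. Denote the final table, its value function and its greedy policy by $Q_k$, $V_k$ and $\pi_k$. Let $m_k$ denote the levels at this moment.

Along a trajectory $s_1,x_1,s_2,x_2,\dots$ of $\pi_k$, collect the visit counts and TD errors by pair:
\begin{equation}
v_t(x)=\sum_{h\le t}\ind[x_h=x],\qquad
Y_t(x)=\sum_{h\le t}\ind[x_h=x]\big(V_k(s_{h+1})-V_k(s_h)\big).
\end{equation}
Let $\tau$ be the first step $t$ at which
\begin{equation}\label{eq:stop}
s_{t+1}\text{ is terminal},\quad\text{or}\quad t=H,\quad\text{or}\quad v_t(x_t)\ge m_k(x_t),\quad\text{or}\quad\|Y_t\|_2>B .
\end{equation}
Only the first $\tau$ steps are used. The vector $Y=Y_\tau$ is the \emph{TD vector} of round $k$. It is a known function of the trajectory, and
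\begin{equation}
\|Y\|_2\le B+1,\qquad v_\tau(x)\le m_k(x).
\end{equation}

\subsection{Quantum Circuit}
The circuit is the multivariate mean estimator of Cornelissen, Hamoudi and Jerbi \cite{chj}, which builds on Jordan's gradient algorithm \cite{jordan}. It is arranged here so that the phases of different policies add. Two published facts are used.

\begin{itemize}
\item \emph{Fourier estimation} \cite{bhmt}. Apply the inverse Fourier transform to $M^{-1/2}\sum_{j=0}^{M-1}e^{2\pi\mathrm{i}j\phi}|j\rangle$ and measure. With probability at least $8/\pi^2$, the outcome $y$ has $y/M$ within $1/M$ of $\phi$ modulo $1$.
\item \emph{Phase conversion} \cite{gaw}. Suppose that a circuit controlled by $|u\rangle$ sets a flag qubit to $1$ with probability $p(u)$. Then $|u\rangle\mapsto e^{\mathrm{i}p(u)}|u\rangle$ can be implemented, within norm error $\epsilon$ on every input state, with $O(\log(1/\epsilon))$ uses of the circuit and its inverse.
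\end{itemize}

\begin{lemma}\label{lem:quantum}
Let $I$ index at most $K$ policies $\pi_i$. For each $i$, let $Y^i$ be a known $\mathbb R^N$-valued function of the trajectory with $\|Y^i\|_2\le R$. Put $\mu=\sum_{i\in I}\E_{\pi_i}Y^i$. There is a procedure that runs each $\pi_i$ for $O(\ell^3)$ episodes and returns a vector $\tilde\mu$ with $\|\tilde\mu\|_\infty\le4|I|R$ such that
\[
\Pr\big(\|\tilde\mu-\mu\|_\infty>R\big)\le Ne^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $M=8|I|$, and let $u$ range over the grid $\{(j-\frac{M-1}2)/M:0\le j<M\}^N$. The state
\begin{equation}\label{eq:ideal}
M^{-N/2}\sum_ue^{2\pi\mathrm{i}\langle u,\mu\rangle/R}|u\rangle
\end{equation}
is a product of Fourier states with frequencies $\mu(x)/(MR)\in[-1/8,1/8]$. Read each Fourier outcome as a number in $[-1/2,1/2)$ and multiply it by $MR$. This gives each $\mu(x)$ within $R$ with probability at least $8/\pi^2$.

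To prepare \eqref{eq:ideal} approximately, let $T=\lceil4\pi\sqrt\ell\rceil$ and $L=RT/(4\pi)\ge R\sqrt\ell$. Define
\[
f_i(u)=\E_{\pi_i}\clip_{[-L,L]}\langle u,Y^i\rangle .
\]
One episode of $\pi_i$, followed by a rotation controlled by $u$ and $\omega$, sets a flag with probability $\frac12+f_i(u)/(2L)$. Apply phase conversion $T$ times with $\epsilon=e^{-\ell}$. Up to a global phase, this multiplies $|u\rangle$ by $e^{2\pi\mathrm{i}f_i(u)/R}$. Do this for every $i\in I$, starting from the uniform superposition. The total conversion error is at most $KTe^{-\ell}$.

For a fixed vector $Y$ with $\|Y\|_2\le R$ and uniform $u$, Hoeffding's inequality gives $\Pr(|\langle u,Y\rangle|>y)\le2e^{-2y^2/R^2}$. Integrating from $L$ shows that
\[
\E_u|f_i(u)-\langle u,\E Y^i\rangle|\le Re^{-2\ell}.
\]
Since $|e^{\mathrm{i}\alpha}-e^{\mathrm{i}\alpha'}|^2\le2|\alpha-\alpha'|$, clipping changes the state by at most $(4\pi Ke^{-2\ell})^{1/2}$ in norm.

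The prepared state is thus within $0.05$ of \eqref{eq:ideal}, and each coordinate is accurate with probability above $3/4$. The coordinatewise median of $8\ell+1$ repetitions fails in a given coordinate with probability at most $e^{-\ell}$. Each policy is run $O(T\ell^2)=O(\ell^3)$ times.
\end{proof}

\subsection{Training Algorithm}
A \emph{dyadic interval} is a set of rounds $\{k-2^h+1,\dots,k\}$ in which $2^h$ divides $k$. Whenever such an interval ends, Algorithm~\ref{alg} replays its policies, both with and without measurement. Each policy keeps the table and the stopping rule of its own round.

\begin{algorithm}[h]
\caption{Hybrid Q-Learning with Quantum-Corrected Replay}\label{alg}
\begin{algorithmic}
\STATE Set $m(x)=1$ for every $x$, with no records
\FOR{$k=1$ to $K$}
 \STATE Compute $Q_k$, $V_k$ and $\pi_k$ from \eqref{eq:T}, and set $m_k=m$
 \FOR{each dyadic interval $I$ ending at $k$, shortest first}
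  \FOR{$j=1$ to $G$}
   \STATE Play one measured episode of each $\pi_i$, $i\in I$, and cut it by \eqref{eq:stop}
   \STATE For each $x$, put the observed successors of $x$ in a new buffer $j$, of size $n_j(x)$
   \STATE Let $y_j$ be the sum of the TD vectors of these $|I|$ episodes
  \ENDFOR
  \STATE Apply Lemma~\ref{lem:quantum} to the TD vectors of the rounds in $I$, with $R=B+1$, to get $\tilde\mu$
  \STATE Set $\theta_j(x)=\lceil\tilde\mu(x)-y_j(x)\rceil+14B$ for all $x$ and $j$
  \FOR{each $x$ with $\min_jn_j(x)\ge2m(x)$}
   \STATE Replace the record of $x$ by the new buffers and offsets, and double $m(x)$
  \ENDFOR
 \ENDFOR
\ENDFOR
\STATE Output $\pi_k$ for a uniformly random $k\le K$
\end{algorithmic}
\end{algorithm}

An adopted record is identified by its pair and interval, $(x,I)$. While it is in use, its buffers satisfy $n_j\ge m(x)$. Since $n_j\le KH$, each pair passes through at most $\ell$ levels.

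The offset acts as a control variate, in the spirit of the reference functions of \cite{sidford}. When the tables are close to optimal, $y_j(x)-\tilde\mu(x)$ approximates the sampling error of the sum in \eqref{eq:T}.

\section{Results}
\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} uses between $K$ and $O(K\ell^4)$ episodes. Its regret over all of them, and hence over the first $K$, is $O(D\ell^{13})$. Its output policy has expected gap $O(D\ell^9/K)$.
\end{theorem}

The two reductions of Section III give the following consequences.

\begin{corollary}\label{cor}
On every slippery $n\times n$ maze, the regret is $\Ot(n^2)$, and $\Ot(n^2/\varepsilon)$ episodes give expected gap at most $\varepsilon$. On every finite-horizon tabular problem, the regret is $\Ot(SAH^2)$, and $\Ot(SAH^2/\varepsilon)$ episodes give expected gap at most $\varepsilon$, both in units of the original return.
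\end{corollary}

Table~\ref{tab} compares these rates with earlier work and with the lower bounds of Section~\ref{sec:lower}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Problem}&\textbf{Measured episodes}&\textbf{Quantum UCRL \cite{zhong}}&\textbf{Algorithm~\ref{alg}}&\textbf{Quantum lower bound}\\\hline
Slippery maze&$\Omega(n\sqrt K)$&--&$\Ot(n^2)$&$\Omega(n^2)$\\\hline
Finite horizon&$\Omega(\sqrt{SAH^3K})$&$\Ot(S^2AH^3)$&$\Ot(SAH^2)$&$\Omega(SAH^2)$\\\hline
\end{tabular}
\vspace{6pt}
\caption{Comparison of Worst-Case Regret over $K$ Episodes}\label{tab}
\end{table}

\subsection{Error of One Round}
Fix the table and levels of round $k$, and take expectations over one episode of $\pi_k$. Write $y^+=\max(y,0)$, and define
\begin{align*}
W_k&=V_k-V^*,&\beta_k(x)&=Q_k(x)-P_xV_k,&d_k(x)&=\E v_\tau(x),\\
p_k&=\Pr(s_{\tau+1}\text{ is nonterminal}),&\rho_k&=\sum_xd_k(x)\beta_k(x)^+,&\eta_k&=2\rho_k+p_k .
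\end{align*}
The TD vector will be compared with the noise of the optimal value function,
\[
Y^*(x)=\sum_{t\le\tau}\ind[x_t=x]\big(V^*(s_{t+1})-Q^*(x)\big).
\]
Put $Z_k=Y-Y^*$ and $\bar Z_k(x)=Z_k(x)\ind[|Z_k(x)|\le2B]$.

The next lemma uses total-variance arguments and count-based cutoffs of the kind developed for classical regret bounds \cite{azar,mvp}.

\begin{lemma}\label{lem:round}
In every round, $\Pr(\|Y^*\|_2>B/2)\le4^{-\ell}$. If $V_k\ge V^*$, then also
\begin{gather}
\Delta(\pi_k)\le\eta_k,\qquad\sum_xd_k(x)\Var_x(W_k)\le\eta_k,\label{eq:r1}\\
\sum_x\E\bar Z_k(x)^2\le5B\eta_k,\label{eq:r2}\\
\eta_k\le3\Big(\rho_k+\sum_x\frac{d_k(x)}{m_k(x)}+\frac1K\Big).\label{eq:r3}
\end{gather}
\end{lemma}

\begin{proof}
Drop the index $k$ from $W,\beta,d,p,\rho,\eta$ and $Z$. The partial sums of $Y^*$ form a vector martingale with steps of norm at most $1$. Let $U=1-V^*$. For $x=(s,a)$ we have $P_xU\ge U(s)\ge0$, so
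\[
\Var_x(V^*)\le P_xU^2-U(s)^2 .
\]
By telescoping, the expected sum of squared steps after any stopping time is at most $1$. Doob's inequality then bounds the conditional probability of a further displacement of norm at least $2$ by $1/4$. Each such displacement has norm below $3$ when it first occurs. Reaching norm $3\ell=B/2$ therefore requires $\ell$ of them in succession, which proves the first claim.

Now assume $V_k\ge V^*$. The policy is greedy, so telescoping gives
\[
\sum_xd(x)\beta(x)=V_k(s_1)-\E V_k(s_{\tau+1}).
\]
Also $V^{\pi_k}(s_1)\ge\E V_k(s_{\tau+1})-p$. Hence
\[
0\le\Delta(\pi_k)\le\sum_xd(x)\beta(x)+p\le\eta .
\]
In particular $\sum_x d(x)\beta(x)\ge-p$, and so
\begin{equation}\label{eq:abs}
\sum_xd(x)|\beta(x)|=2\rho-\sum_xd(x)\beta(x)\le\eta .
\end{equation}

For a greedy pair $x=(s,a)$,
\[
W(s)-P_xW=\beta(x)-\big(V^*(s)-Q^*(x)\big)\le\beta(x).
\]
Since $0\le W\le1$, it follows that $\Var_x(W)\le P_xW^2-W(s)^2+2\beta(x)^+$. Sum this along the trajectory. As $W$ vanishes at terminal states, the result is $\sum_xd(x)\Var_x(W)\le p+2\rho$. This proves \eqref{eq:r1}.

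Next write
\[
Z(x)=F(x)-v_\tau(x)\beta(x),\qquad F(x)=\sum_{t\le\tau}\ind[x_t=x]\big(W(s_{t+1})-P_xW\big).
\]
Martingale orthogonality and \eqref{eq:r1} give $\E\|F\|_2^2\le\eta$. When $|Z(x)|\le2B$,
\[
Z(x)^2\le\tfrac12Z(x)^2+\tfrac12F(x)^2+2Bv_\tau(x)|\beta(x)| .
\]
Thus $\bar Z(x)^2\le F(x)^2+4Bv_\tau(x)|\beta(x)|$, and \eqref{eq:r2} follows from \eqref{eq:abs}.

Finally, consider the three ways of stopping at a nonterminal state. The time limit has probability at most $1/K$. The count limit has probability at most $\sum_xd(x)/m_k(x)$, by Markov's inequality. The norm limit requires
\[
\|Y^*\|_2>B/2,\quad\text{or}\quad\|F\|_2>B/4,\quad\text{or}\quad\sum_xv_\tau(x)|\beta(x)|>B/4 .
\]
Its probability is at most $4^{-\ell}+16\eta/B^2+4\eta/B\le1/K+\eta/4$. Therefore $p\le\sum_xd(x)/m_k(x)+2/K+\eta/4$. Substituting into $\eta=2\rho+p$ gives \eqref{eq:r3}.
\end{proof}

\subsection{Accuracy of the Replay Buffers}
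The analysis uses the parameter $\lambda=1/(4000\ell^4)$ and the following consequence of $e^y\le1+y+y^2$ for $|y|\le1$. If $X$ is a sum of independent centered variables, each at most $1/\lambda$ in absolute value, then
\begin{equation}\label{eq:mgf}
\E\exp\big(\lambda(X-\lambda\Var X)\big)\le1 .
\end{equation}

For the buffers collected for $x$ on interval $I$, whether or not they are adopted, put
\[
\xi_j=\theta_j+\sum_{r=1}^{n_j}\big(V^*(s'_{j,r})-Q^*(x)\big),\qquad
\sigma^2(x,I)=\sum_{i\in I}\E\bar Z_i(x)^2 .
\]

\begin{lemma}\label{lem:buffer}
With probability at least $1-1/(2K)$, the following hold for all $x$ and $I$.
\begin{enumerate}
\item[(a)] $0\le\max_j\xi_j\le\lambda\sigma^2(x,I)+2\ell/\lambda$.
\item[(b)] If $m_i(x)=m$ for all $i\in I$ and $\sum_{i\in I}d_i(x)\ge8\ell m$, then $\min_jn_j(x)\ge2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the history before $I$ is processed. The $G|I|$ measured episodes are then independent. Let $Z_{i,j}$ be the value of $Z_i(x)$ in the episode played for buffer $j$. Since $\E Y^*=0$, the quantity estimated by $\tilde\mu(x)$ is $\mu(x)=\sum_i\E Z_{i,j}$. By the definition of the offset,
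\[
\xi_j=\sum_{i\in I}(\E Z_{i,j}-Z_{i,j})+\big(\tilde\mu(x)-\mu(x)\big)+14B+\vartheta_j,\qquad0\le\vartheta_j<1 .
\]

By Lemma~\ref{lem:round}, $Z_{i,j}\ne\bar Z_{i,j}$ has probability at most $4^{-\ell}$. As $|Z_{i,j}|\le2H$, truncation changes the sum of the means by at most $2KH4^{-\ell}\le1$. Exclude the events that truncation occurs or that the estimate of Lemma~\ref{lem:quantum} fails. Then
\[
12B\le\xi_j-\zeta_j\le16B,\qquad\text{where }\zeta_j=\sum_{i\in I}(\E\bar Z_{i,j}-\bar Z_{i,j}).
\]

Consider the $\zeta_j$ without conditioning on those exclusions. They are independent. Each has variance at most $\sigma^2(x,I)$, and its summands are bounded by $4B$. If the standard deviation of $\zeta_j$ is at least $12B$, the Berry--Esseen theorem with constant $0.56$ \cite{shevtsova} gives $\Pr(\zeta_j\ge0)\ge\frac12-\frac{0.56}3>\frac14$. Otherwise Cantelli's inequality gives $\Pr(\zeta_j\ge-12B)\ge\frac12$. Hence $\max_j\zeta_j\ge-12B$, except with probability $(3/4)^G\le e^{-\ell}$.

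By \eqref{eq:mgf}, each $\zeta_j$ is at most $\lambda\sigma^2(x,I)+\ell/\lambda$, except with probability $e^{-\ell}$. Since $16B\le\ell/\lambda$, part (a) follows.

In part (b), $n_j(x)$ is a sum of independent variables in $[0,m]$, with mean at least $8\ell m$. By the Chernoff bound, it falls below half its mean with probability at most $e^{-\ell}$.

The number of excluded events is polynomial in $N$, $K$ and $\ell$, so a union bound finishes the proof.
\end{proof}

Later tables are fitted to the buffers and are not independent of them. For an adopted record $(x,I)$, let $z(x,I)$ be the least nonnegative number such that, for all $j$ and $k$,
\begin{equation}\label{eq:z}
\sum_{r=1}^{n_j}\big(W_k(s'_{j,r})-P_xW_k\big)\le\lambda n_j\Var_x(W_k)+z(x,I).
\end{equation}
The acyclic case of the next lemma adapts the union bound over sample profiles of Zhang, Chen, Lee and Du \cite{zcld}. Here the profile also contains the quantum corrections.

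\begin{lemma}\label{lem:overfit}
With probability at least $1-1/(2K)$, the sum of $z(x,I)$ over all adopted records is $O(D\ell^3/\lambda)$.
\end{lemma}

\begin{proof}
For each triple $(x,I,j)$, draw in advance an independent tape of samples from $P_x$. Let the retained transitions for that buffer read successive entries of its tape. This does not change the law of the algorithm, and each buffer becomes a prefix of its tape.

\emph{General case.} On the support of $P_x$, consider the functions whose values are multiples of $1/(KH)$ in $[-1,1]$. There are $(2KH+1)^{b_x}$ of them. Apply \eqref{eq:mgf} to each such function, each tape, and each prefix length up to $KH$. With the required probability, all of them satisfy the inequality in \eqref{eq:z} with additive term $O(b_x\ell/\lambda)$.

Rounding $W_k$ to this grid changes the left side of \eqref{eq:z} by at most $2$ and the variance term by at most $2\lambda$. Thus $z(x,I)=O(b_x\ell/\lambda)$. Summing over at most $\ell$ records per pair proves the claim.

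\emph{Acyclic case.} The \emph{profile} of a run lists its adopted records $(x,I)$, together with the integers $(n_j,\theta_j)_{j\le G}$. Always $n_j\le KH$ and $|\theta_j|=O(KB)$. Each of the at most $N\ell$ records is therefore described by $O(\ell^2)$ bits, and there are $\exp(O(N\ell^3))$ possible profiles.

Fix a profile in advance. Together with the tapes, it defines the operator $\T$ of every round, and hence all iterates $\T^h1$ with $h\le NKH$. Define $z'(x,I)$ as in \eqref{eq:z}, but require the inequality for $V-V^*$ whenever $V$ is the value function of any of these iterates. For the profile that actually occurs, $z\le z'$.

The value of an iterate at $s'$ depends only on tapes at $s'$ and at states reachable from $s'$. Reveal the tapes in reverse topological order of their states. When the tapes of a record $(x,I)$ are revealed, all iterates are already determined on the support of $P_x$. By \eqref{eq:mgf}, the conditional expectation of $e^{\lambda z'(x,I)}$ is at most
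\[
1+GK(NKH+1)\le e^\ell .
\]
Different records use different tapes, so $\E\exp(\lambda\sum z')\le e^{N\ell^2}$. Markov's inequality and a union bound over profiles give $\sum z=O(N\ell^3/\lambda)$, except with probability $e^{-\ell}$.
\end{proof}

\subsection{Training Results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the events of Lemmas~\ref{lem:buffer} and~\ref{lem:overfit}. They hold together with probability at least $1-1/K$.

\emph{Optimism.} Every record has a buffer with $\xi_j\ge0$, so $\T Q^*\ge Q^*$ in every round. Since $\T$ is monotone and the iteration starts from $1\ge Q^*$, we have $Q_k\ge Q^*$. Lemma~\ref{lem:round} thus applies to every round.

\emph{Residuals.} Suppose $x$ holds the record $(x,I)$ in round $k$. For each buffer,
\[
\frac1{n_j}\Big(\theta_j+\sum_rV_k(s'_{j,r})\Big)-P_xV_k
=\frac1{n_j}\Big(\xi_j+\sum_r\big(W_k(s'_{j,r})-P_xW_k\big)\Big).
\]
Combine Lemma~\ref{lem:buffer}(a), inequality \eqref{eq:z}, and the facts $n_j\ge m_k(x)$ and $Q_k\le\T Q_k+1/(KH)$. This gives
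\begin{equation}\label{eq:beta}
\beta_k(x)^+\le\frac1{KH}+\lambda\Var_x(W_k)+\frac{\lambda\sigma^2(x,I)+2\ell/\lambda+z(x,I)}{m_k(x)} .
\end{equation}
Clipping does not affect this bound, because $P_xV_k\ge0$. If $x$ has no record, then $\beta_k(x)^+\le1=1/m_k(x)$.

\emph{Visits at one level.} The rounds with $m_k(x)=m$ are consecutive. Remove the last one and split the rest into at most $2\ell$ dyadic intervals. None of these intervals raised the level of $x$. By Lemma~\ref{lem:buffer}(b), each contributes less than $8\ell m$ to $\sum_kd_k(x)$. The last round contributes at most $m$. Hence
\begin{equation}\label{eq:level}
\sum_{k:\,m_k(x)=m}\frac{d_k(x)}m\le17\ell^2 .
\end{equation}

\emph{Summation.} Let $\Lambda=\sum_k\eta_k$. Each round lies in at most $\ell$ dyadic intervals, so \eqref{eq:r2} gives
\[
\sum_{x,I}\sigma^2(x,I)\le5B\ell\Lambda=30\ell^2\Lambda .
\]
Multiply \eqref{eq:beta} by $d_k(x)$ and sum over $k$ and $x$. Each level of a pair corresponds to at most one record, and $\sum_xd_k(x)\le H$. By \eqref{eq:r1}, \eqref{eq:level} and Lemma~\ref{lem:overfit},
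\[
\sum_k\rho_k\le1+\lambda\Lambda+17\ell^2\big(N+30\lambda\ell^2\Lambda+O(D\ell^3/\lambda)\big).
\]
Inequality \eqref{eq:level} also gives $\sum_{k,x}d_k(x)/m_k(x)\le17N\ell^3$. Summing \eqref{eq:r3} now yields
\[
\Lambda\le1533\lambda\ell^4\Lambda+O(D\ell^5/\lambda)\le\tfrac12\Lambda+O(D\ell^9).
\]
Therefore $\sum_k\Delta(\pi_k)\le\Lambda=O(D\ell^9)$.

The failure event adds at most $1$ to the expectation of $\sum_k\Delta(\pi_k)$, which proves the bound for the output policy. Each $\pi_k$ is run at least once and at most $O(\ell^4)$ times, namely $O(\ell^3)$ times for each dyadic interval containing $k$. This proves the bounds on episodes and regret.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}
Regret lower bounds for quantum bandits are known \cite{liu}. The short proof below also covers the output policy and measured episodes. It combines the hybrid argument \cite{bbbv} with the bandit instances of \cite{auer} and the finite-horizon construction of \cite{domingues}. In this subsection, ``worst case'' ranges over environments and valid unitaries $U_\pi$, and $C'$ is a large absolute constant.

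\begin{theorem}\label{thm:lower}
Consider any agent that uses $K$ episodes.
\begin{enumerate}
\item[(a)] For mazes with $n\ge C'$, $\gamma\ge1-1/n$ and $K\ge n^2$, its worst-case regret is $\Omega(n^2)$ and its worst-case expected output gap is $\Omega(n^2/K)$. If all episodes are measured, its worst-case regret is $\Omega(n\sqrt K)$.
\item[(b)] For finite-horizon problems with $S\ge C'$, $A\ge2$, $H\ge C'\ln S$ and $K\ge SAH$, the corresponding bounds are $\Omega(SAH^2)$, $\Omega(SAH^2/K)$ and $\Omega(\sqrt{SAH^3K})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions have $q$ \emph{doors}, with $16\le q\le K$, and each policy tries at most one door. Door $i$ has a hidden coin with success probability $p_i$. A policy that tries it has value $\kappa p_i$, and a policy that tries no door has value $0$. All other randomness is known.

For (a), make the top row and every third column into corridors with deterministic moves, and start in a corner. Below the top row, each column cell has an exit to its east and a trap to its west. Its action ``east'' is a door, which slips into the trap on failure. If using door $i$ takes $h\le2n$ moves in total, let it succeed with probability $\gamma^{2n-h}p_i$. Then $q=\Theta(n^2)$ and $\kappa=\gamma^{2n}\ge1/16$.

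For (b), the agent chooses when to leave a waiting state during the first $\lfloor H/3\rfloor$ steps. It then descends a deterministic binary tree with $\Theta(S)$ leaves. A door is a triple of departure step, leaf and action. Success earns reward $1$ in each of the last $\lfloor H/3\rfloor$ steps. Then $q=\Theta(SAH)$ and $\kappa=\lfloor H/3\rfloor$.

Implement $U_\pi$ with one rotation by $\arcsin\sqrt{p_i}$ for the chosen door. Under the null instance all $p_i$ equal $1/2$. Instance $i$ raises $p_i$ to $1/2+\delta$, which changes this rotation by at most $2\delta$ in norm.

Let $\mathcal E_i$ be the event that the output policy tries door $i$, or that more than $8K/q$ episodes do. Under the null instance, $\sum_i\Pr(\mathcal E_i)\le1+q/8\le q/4$. Fix $i$ with $\Pr(\mathcal E_i)\le1/4$.

The event $\mathcal E_i$ can be decided with at most $8K/q$ uses of coin $i$, by halting the agent when it requests one more. Its probability therefore changes by at most $16\delta K/q$ under instance $i$. With $\delta=q/(64K)$, it remains at most $1/2$.

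Outside $\mathcal E_i$, the output policy and the policies of at least $K/2$ episodes have gap at least $\kappa\delta$. The expected output gap is thus at least $\kappa\delta/2$, and the regret is at least $\kappa\delta K/4=\kappa q/256$.

With measured episodes, the $8K/q$ coin tosses have total relative entropy at most $32\delta^2K/q$. For $\delta=\sqrt{q/K}/16$, Pinsker's inequality again bounds the change in probability by $1/4$. The regret is then at least $\kappa\sqrt{qK}/64$.
\end{proof}

One may also let the agent apply $\sum_\pi|\pi\rangle\langle\pi|\otimes U_\pi$, charging it the mean gap of its policy register. A standard adversary argument \cite{ambainis} shows that the dependence on $n$, $S$ and $H$ remains optimal in this stronger model.

\begin{theorem}\label{thm:super}
With superposed policies, under the parameter assumptions of Theorem~\ref{thm:lower}, the worst-case regret is $\Omega(n^2)$ for mazes and $\Omega(SH^2)$ for finite-horizon problems.
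\end{theorem}

\begin{proof}
Send the agent to one of $q$ rooms uniformly at random. In room $i$, a hidden action $w_i\in\{1,2\}$ succeeds with probability $1/2+\delta$. The other actions succeed with probability $1/2$. Take $\delta=q/(16K)$ and $w$ uniform.

In a maze, a room is a possible starting cell between a trap and an exit, so $q=\Theta(n^2)$ and success is worth $\kappa=\gamma$. In the finite-horizon problem, a waiting state releases the agent into one of $S-3$ states at a uniform step among the first $\lfloor H/3\rfloor$. Rooms are pairs of step and state, so $q=\Theta(SH)$, and success is worth $\kappa=\lfloor H/3\rfloor$ as before.

Implement each episode with one coin rotation controlled by the room and the action. Defer all measurements, and let $\psi_w$ be the state just before such a rotation. Let $w^i$ be $w$ with entry $i$ changed, and let $\Pi_i$ project onto room $i$. The rotation changes $\langle\psi_w|\psi_{w^i}\rangle$ by at most
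\[
2\delta\|\Pi_i\psi_w\|\,\|\Pi_i\psi_{w^i}\|\le\delta\big(\|\Pi_i\psi_w\|^2+\|\Pi_i\psi_{w^i}\|^2\big).
\]
The average of this bound over $w$ and $i$ is at most $2\delta/q$. Throughout $K$ episodes, the average real part of the inner product thus stays at least $7/8$. By concavity, the average trace distance stays below $1/2$.

At every episode, a policy measured from the register would therefore be wrong in at least a quarter of the rooms on average. The regret is at least $\kappa\delta K/4=\kappa q/64$.
\end{proof}

\section{Discussion}
\subsection{Differences from the Hybrid Neural Network}
The network of \cite{source} is trained on measured episodes. Theorem~\ref{thm:lower} applies to every such agent, including one with an arbitrary quantum circuit inside. Its worst-case shortfall in win probability per episode is $\Omega(n/\sqrt K)$, against $\Ot(n^2/K)$ for Algorithm~\ref{alg}. The improvement comes from coherent access to a noisy environment. No advantage is claimed on deterministic mazes, and no reduction in model size is claimed.

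\subsection{Differences from Quantum UCRL}
Quantum UCRL \cite{zhong} estimates each transition distribution separately, by applying a transition oracle to pairs that it has sampled. Algorithm~\ref{alg} needs only whole episodes, which one call to each of their step oracles implements. Its quantum step estimates one number per pair, which saves a factor $S$. It handles all steps of an episode together through a TD vector of logarithmic norm, which saves a factor $H$.

As in \cite{wan,zhong}, a coherent episode is charged the gap of the policy being run, although its outcome is not observed. The bounds on the output policy do not depend on this convention.

\subsection{Outlook}
The agent assumes noiseless circuits with about $N\log K$ qubits in addition to the simulator, and the logarithmic factors have not been optimized. It is not a proposal for present devices.

Two theoretical questions remain. For MDPs that have both cycles and dense transitions, Theorem~\ref{thm:main} gives $\Ot(S^2A)$, and only Lemma~\ref{lem:overfit} stands in the way of $\Ot(SA)$. With superposed or coherently randomized policies, the optimal dependence on $A$ is not determined here.

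\section{Summary}
This research gives a hybrid Q-learning agent in which a quantum circuit removes the sampling noise from experience replay. Its regret is $\Ot(n^2)$ on slippery $n\times n$ mazes and $\Ot(SAH^2)$ on finite-horizon tabular problems. When each episode runs one classically chosen deterministic policy, both rates are optimal up to logarithmic factors. Agents restricted to measured episodes have worst-case regret that grows at least as the square root of the training length.

\end{document}
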